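\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of the vanishing discount limit for polynomial quasiconvex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the behavior, as $\lambda\to0^+$, of the viscosity solution of
\[
\lambda u_\lambda(x)+H(x,Du_\lambda(x))=c(H),\quad x\in\T^d,
\]
where $c(H)$ is the critical value of a coercive Hamiltonian $H$. If $H$ is convex in the momentum, then $u_\lambda$ converges, by a theorem of Davini, Fathi, Iturriaga and Zavidovique. We show that convexity cannot be replaced by quasiconvexity, by analyticity, or by both. We give an explicit Hamiltonian on $\T^2$, polynomial in the momentum with trigonometric polynomial coefficients, whose sublevel sets are concentric discs and for which $u_\lambda$ is asymptotic to a nonconstant periodic function of $\log\lambda$. We compute this function. It is determined by a time-periodic solution of a contact Hamilton-Jacobi equation on the circle, of the kind found by Wang, Yan and Zhao. As applications, we show that the critical value need not have one-sided derivatives with respect to the potential, and that for $d\geqslant3$ the divergence can persist under every additive normalization.

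\medskip
\noindent\textbf{Keywords.} Hamilton-Jacobi equations, vanishing discount, quasiconvex Hamiltonians, log-periodic oscillation
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\T^d:=\R^d/\pi\Z^d$, and let $H:\T^d\times\R^d\to\R$, $H=H(x,p)$, be continuous. We consider the following conditions:
\begin{itemize}
\item[\bf(H1)] $H(x,p)\to+\infty$ as $|p|\to+\infty$, uniformly in $x$;
\item[\bf(H2)] $H$ is quasiconvex, i.e., $\{p:H(x,p)\leqslant a\}$ is convex for all $x\in\T^d$ and $a\in\R$;
\item[\bf(H3)] $H$ is a polynomial in $p$ whose coefficients are trigonometric polynomials in $x$.
\end{itemize}
Under (H1), Lions, Papanicolaou and Varadhan \cite{LPV} proved that there is exactly one constant $c(H)$, the critical value, for which
\begin{equation}\label{S}\tag{S}
H(x,Du(x))=c(H),\quad x\in\T^d,
\end{equation}
has viscosity solutions. Their proof uses the discounted equation
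\begin{equation}\label{E}\tag{E$_\lambda$}
\lambda u(x)+H(x,Du(x))=c(H),\quad x\in\T^d,
\end{equation}
which has a unique viscosity solution $u_\lambda$ for each $\lambda>0$. The family $\{u_\lambda\}_{0<\lambda\leqslant1}$ is precompact in $C(\T^d,\R)$, and its cluster points as $\lambda\to0^+$ solve \eqref{S}.

{\it The vanishing discount problem asks whether the whole family $u_\lambda$ converges.}

\subsection{What is known and what is asked}

The answer depends on the shape of $H$ in the momentum.
\begin{itemize}
\item When $H$ is {\bf convex} in $p$, the family $u_\lambda$ converges. This is the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and it requires no smoothness.
\item For some {\bf nonconvex} Hamiltonians, convergence was proved by Gomes, Mitake and Tran \cite{GMT}. Their results cover quasiconvex Hamiltonians that become convex after an exponential transformation.
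\item Under {\bf (H1) alone}, convergence can fail. Ziliotto \cite{Z2} derived a continuous, nonsmooth counterexample on the circle from a zero-sum stochastic game.
\end{itemize}
Two natural substitutes for convexity remain.
\begin{itemize}
\item[(Q1)] Does $u_\lambda$ converge for every quasiconvex $H$? Much of weak KAM theory extends to this class \cite{FS}.
\item[(Q2)] Does $u_\lambda$ converge when $H$ is real analytic, or at least under (H3)? For stochastic games with finitely many states, the discounted values converge whenever the Shapley operator is semialgebraic, or definable in an o-minimal structure \cite{BK,BGV}.
\end{itemize}
We know of no published answer to either question. We show that convergence fails even if (H2) and (H3) are assumed together.

\subsection{Main results}

Write $x=(\theta,y)\in\T^2$. Let $P:=(2,\frac2\pi)$ and
\begin{align*}
G(x,p)&:=|P+p|^2-4-\sin^2y,\\
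m(x)&:=\sin^6\Big(y+\frac\pi3\Big)+\sin^2y\,\sin^8\theta,\\
\Phi(x,g)&:=g^5+m(x)\big((g+\sin^2y)^3-\sin^6y\big),\quad g\in\R.
\end{align*}
From now on, except in the Appendix, $H$ denotes the Hamiltonian
\begin{equation}\label{H}
H(x,p):=\Phi\big(x,G(x,p)\big).
\end{equation}
We also set
\[
u_0(x)=u_0(y):=\int_0^y\Big(|\sin r|-\frac2\pi\Big)dr,
\]
which is a $C^1$ function on $\T^2$. Our first result describes $u_\lambda$ up to $o(1)$.

\begin{theorem}\label{th1}
The Hamiltonian \eqref{H} satisfies (H1)-(H3) and $c(H)=0$. The viscosity solutions of \eqref{S} are the functions $u_0+\mathrm{const}$. There is a continuous periodic function $\sigma:\R\to(0,\frac16)$, with least period $\frac{3\pi}2$, such that
\[
\lim_{\lambda\to0^+}\big\|u_\lambda-u_0+\sigma(\log\lambda)\big\|_\infty=0.
\]
In particular, $\lim_{\lambda\to0^+}u_\lambda(x)$ exists at no point $x\in\T^2$.
\end{theorem}

\begin{remark} We add three comments.
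\begin{itemize}
\item[(i)] $H(x,p)$ is a strictly increasing function of $|P+p|$. Thus $u_\lambda$ is the usual approximate corrector, at the slope $P$, of an isotropic Hamiltonian.
\item[(ii)] The number $\sigma(t)$ is the unique zero of the function $D(t,\cdot)$ in \eqref{D}, which is given by one-dimensional integrals.
\item[(iii)] If $y=0$ and $|P+p|=2$, then $D_pH(x,p)=0$, although $p$ does not minimize $H(x,\cdot)$. Hence no exponential of $H$ is convex in $p$, and there is no conflict with \cite{GMT}.
\end{itemize}
\end{remark}

For a convex Hamiltonian the critical value is a convex function of the potential, and so it has one-sided directional derivatives. The proof of Theorem \ref{th1} shows that this property is lost as well.

\begin{theorem}\label{th2}
Let $V(x):=\frac29\sin^2y$, and let $\sigma$ be as in Theorem \ref{th1}. Then
\[
c(H+\lambda V)=\lambda\,\sigma(\log\lambda)+o(\lambda)\quad\text{as }\lambda\to0^+.
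\]
Thus all the Hamiltonians $H+\lambda V$ satisfy (H1)-(H3), but $\lambda\mapsto c(H+\lambda V)$ has no right derivative at $0$.
\end{theorem}

In Theorem \ref{th1} only an additive constant oscillates. One may still hope that $u_\lambda-u_\lambda(0)$ or $u_\lambda-\min u_\lambda$ always converges. Our last result excludes this.

\begin{theorem}\label{th3}
For each $d\geqslant3$ there is a Hamiltonian $\widehat H$ on $\T^d\times\R^d$ satisfying (H1)-(H3) with the following property. If $\widehat u_\lambda$ solves \eqref{E} for $\widehat H$, then there are no constants $b_\lambda$ for which $\widehat u_\lambda-b_\lambda$ converges pointwise as $\lambda\to0^+$.
\end{theorem}

\begin{remark}
The Hamiltonian $\widehat H$ is given in \eqref{Hhat}. Our examples do not cover the case $d=1$, or Hamiltonians of the separated form $H_0(p)+V(x)$.
\end{remark}

\subsection{Historical remarks}

Partial selection results preceding \cite{DFIZ} are in \cite{G,IS}. The convex theory was extended to second order equations in \cite{MT,IMT}, and to equations depending nonlinearly on $\lambda u$ in \cite{CCIZ,WYZh}. Ni and Zavidovique \cite{NZ} recently proved convergence for strictly increasing nonlinear discounts having a leading term of some order $q>0$. Equation \eqref{E} for \eqref{H} can be written as $G(x,Du)=\Phi(x,\cdot)^{-1}(-\lambda u)$. In this form it is convex with a strictly increasing discount, but the order of the discount depends on $x$. It is $\frac13$ on the circle $\{y=0\}$, $\frac15$ at the point
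\[
x_*:=(0,y_*),\qquad y_*:=\frac{2\pi}3,
\]
and $1$ elsewhere. For non-monotone discounts, where other kinds of divergence occur, see \cite{DNYZ,NYZ}.

Our source of oscillation is an idea of Wang, Yan and Zhao \cite{WYZ}. They study autonomous contact Hamilton-Jacobi equations on the circle that are strictly decreasing in the unknown and whose Aubry set is a periodic orbit. They follow the action function through $n$ turns of this orbit and pass to the infimum over $n$. The result agrees with the stationary solution when the phase matches that of the orbit. However, a mismatch of phase has a cost that no number of turns removes, and so the result is a nontrivial time-periodic solution.

We apply this idea with $\log\lambda$ in the role of time. The circle $\{y=0\}$ carries a hyperbolic periodic orbit of $G$. With discount $\lambda$, an optimal curve crosses this circle after a number of turns proportional to $|\log\lambda|$, at a cost of order $\lambda^{1/3}$. It gains an amount of the same order by passing through $x_*$. To return to $x_*$, it must make a whole number of turns. The resulting mismatch of phase is periodic in $\log\lambda$, and it affects the cost at leading order. Remark \ref{contact} identifies the corresponding contact equation. We use the mechanism of \cite{WYZ}, but none of its theorems.

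Balancing two effects of the same order whose ratio oscillates is a device from game theory, due to Vigeral \cite{V}, Ziliotto \cite{Z1,Z2}, and Sorin and Vigeral \cite{SV}. The description of the critical value by closed curves belongs to the metric approach of \cite{FS}. It is recalled in the Appendix, together with the standard facts on viscosity solutions that we need.

\section{The periodic profile and divergence phenomena}

\subsection{Proof of Theorem \ref{th1}}

Lemma \ref{red} reduces the theorem to a question about critical values. Lemmas \ref{int} and \ref{prof} construct $\sigma$. Lemmas \ref{loc} to \ref{crit} answer the question by estimating the action of closed curves.

\begin{lemma}\label{red}
$H$ satisfies (H1)-(H3), $c(H)=0$, and the viscosity solutions of \eqref{S} are the functions $u_0+\mathrm{const}$. Moreover, $\|u_\lambda\|_\infty\leqslant1$ for all $\lambda>0$, and
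\[
\lim_{\lambda\to0^+}\Big\|u_\lambda-u_0+\frac{c(H+\lambda u_0)}\lambda\Big\|_\infty=0.
\]
\end{lemma}

\begin{proof}
Since $m\geqslant0$, the function $\Phi(x,\cdot)$ is strictly increasing, $\Phi(x,0)=0$, and $|\Phi(x,g)|\geqslant|g|^5$. This gives (H1) and (H2), and (H3) is evident. Since $P+Du_0=(2,|\sin y|)$, we have $G(x,Du_0)=0$. Hence $c(H)=0$ and $u_0$ solves \eqref{S}.

Let $u_0+f$ be another solution. It is Lipschitz, and $G(x,Du_0+Df)\leqslant0$ almost everywhere. That is,
\[
|Df|^2+4\partial_\theta f+2|\sin y|\,\partial_yf\leqslant0.
\]
Denoting averages in $\theta$ by a bar, we get $\overline{|Df|^2}+2|\sin y|\,\bar f'\leqslant0$ for almost every $y$. So the periodic function $\bar f$ is nonincreasing, hence constant. It follows that $Df=0$.

The function $u_0$ vanishes at $0,\frac\pi2,\pi$, and $|u_0''|\leqslant1$ on $(0,\pi)$. Thus $\|u_0\|_\infty\leqslant\frac18(\frac\pi2)^2<\frac12$. So $u_0-\frac12$ is a subsolution and $u_0+\frac12$ is a supersolution of \eqref{E}, and $\|u_\lambda\|_\infty\leqslant1$ by comparison.

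By Proposition \ref{std}, the family $\{u_\lambda\}_{\lambda\leqslant1}$ is equi-Lipschitz, and its cluster points as $\lambda\to0^+$ solve \eqref{S}. Therefore $\|u_\lambda-u_0-u_\lambda(0)\|_\infty\to0$. Regarding $\lambda u_\lambda$ as a potential, we read \eqref{E} as $c(H+\lambda u_\lambda)=0$. Proposition \ref{std} (4) now gives
\[
|c(H+\lambda u_0)+\lambda u_\lambda(0)|\leqslant\lambda\|u_\lambda-u_0-u_\lambda(0)\|_\infty=o(\lambda),
\]
which proves the last assertion.
\end{proof}

We next compute the cost of crossing $\{y=0\}$ in a model that does not depend on $\theta$. For $\eta>0$ and $a>-1$, let
\[
W_\eta(y):=(\sin^6y+\eta^3)^{1/3},
\]
\[
I_\eta(a):=\int_0^\pi\Big(\sqrt{W_\eta+\eta a}-|\sin y|\Big)dy,\qquad
T_\eta(a):=\int_0^\pi\frac{dy}{\sqrt{W_\eta+\eta a}}.
\]
We have $\max\{\eta,\sin^2y\}\leqslant W_\eta\leqslant\eta+\sin^2y$. Consequently $W_\eta+\eta a$ is comparable to $W_\eta$ when $a$ stays in a compact subset of $(-1,+\infty)$, and
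\begin{equation}\label{W32}
\int_0^\pi W_\eta^{-3/2}\,dy=O(\eta^{-1}).
\end{equation}
Define
\begin{align*}
\tau(a)&:=\log16+\int_\R\Big(\big((1+z^6)^{1/3}+a\big)^{-1/2}-(1+z^2)^{-1/2}\Big)dz,\\
F_0&:=\int_\R\big((1+z^6)^{1/6}-|z|\big)dz,\qquad F(a):=F_0+\frac12\int_0^a\tau(r)\,dr.
\end{align*}

\begin{lemma}\label{int}
The function $\tau$ is a decreasing diffeomorphism from $(-1,+\infty)$ onto $\R$, and $F_0\geqslant1$. As $\eta\to0^+$, locally uniformly in $a>-1$,
\begin{align}
T_\eta(a)&=\tau(a)-\log\eta+o(1),\label{Tas}\\
I_\eta(a)&=\eta\Big(F(a)-\frac a2\log\eta\Big)+o(\eta).\label{Ias}
\end{align}
\end{lemma}

\begin{proof}
Differentiation under the integral sign shows that $\tau$ is smooth and $\tau'<0$. By monotone convergence, $\tau(a)\to+\infty$ as $a\to-1$, and $\tau(a)\to-\infty$ as $a\to+\infty$. Also $F_0\geqslant\int_{-1}^1(1-|z|)dz=1$.

Writing $1=\cos y+(1-\cos y)$ in the numerator, we find
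\[
\int_0^{\pi/2}\frac{dy}{\sqrt{\sin^2y+\eta}}=\operatorname{arsinh}(\eta^{-1/2})+\int_0^{\pi/2}\tan\frac y2\,dy+o(1)=\frac12\log\frac{16}\eta+o(1).
\]
Hence
\[
T_\eta(a)=\log\frac{16}\eta+\int_{-\pi/2}^{\pi/2}\Big(\frac1{\sqrt{W_\eta+\eta a}}-\frac1{\sqrt{\sin^2y+\eta}}\Big)dy+o(1).
\]
The two radicands are comparable and differ by $O(\eta)$. After the substitution $y=\sqrt\eta\,z$, the integrand is therefore bounded by $C(1+z^2)^{-3/2}$. It converges to the integrand defining $\tau$, locally uniformly in $(z,a)$. This proves \eqref{Tas}.

The same substitution and the bound $0\leqslant(1+r^6)^{1/6}-r\leqslant\min\{1,r^{-5}\}$, valid for $r>0$, give $I_\eta(0)=\eta F_0+o(\eta)$. Since $I_\eta'=\frac\eta2T_\eta$, integration of \eqref{Tas} gives \eqref{Ias}.
\end{proof}

Let $t_0:=\tau(0)$, and define for $t\in\R$
\begin{equation}\label{K}
k(t):=\max_{a>-1}\Big(F(a)-\frac{at}2\Big),\qquad K(t):=\min_{n\in\Z}k\Big(t+\frac{n\pi}2\Big).
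\end{equation}
As we shall see, $\eta\,k(\log\eta+\frac{n\pi}2)$ is the leading cost of a crossing with $n$ turns. To describe the gain at $x_*$, let $\psi(z)$ be the positive root of
\[
\psi^5+\tfrac{27}{16}z^6\psi=1,
\]
and put $\Gamma:=\frac1{\sqrt3}\int_\R\psi(z)\,dz$. This is finite, because $\psi(z)\leqslant\min\{1,z^{-6}\}$. Finally, for $t\in\R$ and $0<s<\frac16$, let
\begin{equation}\label{D}
D(t,s):=\frac43s^{1/3}K\Big(\frac{t+\log s}3+\log\frac43\Big)-\Gamma\Big(\frac16-s\Big)^{1/3}.
\end{equation}

\begin{lemma}\label{prof}\
\begin{itemize}
\item[(1)] The maximum defining $k(t)$ is attained at $a=\tau^{-1}(t)$. The function $k$ is smooth and strictly convex, and $\min k=k(t_0)=F_0$.
\item[(2)] $K$ is continuous, has least period $\frac\pi2$, and satisfies $F_0\leqslant K<2F_0$.
\item[(3)] The function $\eta\mapsto\eta K(\log\eta)$ is nondecreasing on $(0,+\infty)$.
\item[(4)] For each $t$, the function $D(t,\cdot)$ is strictly increasing and has a unique zero $\sigma(t)\in(0,\frac16)$. The function $\sigma$ is continuous and has least period $\frac{3\pi}2$.
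\end{itemize}
\end{lemma}

\begin{proof}
(1) This follows from $F'=\frac12\tau$ and Lemma \ref{int}, which also give
\[
k'(t)=-\tfrac12\tau^{-1}(t)<\tfrac12.
\]

(2) By (1), the minimum in \eqref{K} is attained at an integer $n$ with $|t+\frac{n\pi}2-t_0|\leqslant\frac\pi2$. So $K$ is continuous and $\frac\pi2$-periodic. We have $K\geqslant F_0$, with equality exactly on $t_0+\frac\pi2\Z$, so the least period is $\frac\pi2$. Choosing $n$ with $t+\frac{n\pi}2\in[t_0,t_0+\frac\pi2)$ and using $k'<\frac12$, we get $K(t)\leqslant F_0+\frac\pi4<2F_0$.

(3) Let $\mu>1$ and $a>-1$. Since $W_{\mu\eta}\geqslant W_\eta$, we have $I_{\mu\eta}(a/\mu)\geqslant I_\eta(a)$. Insert \eqref{Ias}, divide by $\eta$ and let $\eta\to0^+$. This gives $\mu F(a/\mu)-\frac a2\log\mu\geqslant F(a)$. Therefore
\[
\mu\,k(t+\log\mu)\geqslant\mu F(a/\mu)-\frac a2(t+\log\mu)\geqslant F(a)-\frac{at}2.
\]
Maximizing over $a$, we obtain $\mu k(t+\log\mu)\geqslant k(t)$ for all $t$. The same inequality for $K$ follows.

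(4) By (3), the first term in \eqref{D} is nondecreasing in $s$. So $D(t,\cdot)$ is strictly increasing. It is negative near $0$ and positive near $\frac16$, and hence has a unique zero. Since $D$ is continuous, and $\frac{3\pi}2$-periodic in $t$, the function $\sigma$ is continuous and $\frac{3\pi}2$-periodic.

Let $T$ be any period of $\sigma$, and put $\ell(t):=\frac13(t+\log\sigma(t))+\log\frac43$. From $D(t+T,\sigma(t))=0=D(t,\sigma(t))$ we get $K(\ell(t)+\frac T3)=K(\ell(t))$. As $\ell$ maps $\R$ onto $\R$, the number $\frac T3$ is a period of $K$. By (2), $T\in\frac{3\pi}2\Z$.
\end{proof}

\begin{remark}\label{contact}
Put $h(p):=k(\tau(-2p))$ for $p<\frac12$. Then $h$ is quasiconvex and $k=h(k')$. So each function $k(\xi+t+\frac{n\pi}2)$ solves the contact equation
\[
\partial_tw-\partial_\xi w+h(\partial_\xi w)-w=0,
\]
whose Hamiltonian is strictly decreasing in $w$. The minimum $K(\xi+t)$ of these functions is a nontrivial time-periodic viscosity solution on the circle $\R/\frac\pi2\Z$. It touches the stationary solution $F_0$ along a single characteristic. This is the situation of \cite[Lemmas 2.3 and 2.4]{WYZ}. The proofs below do not depend on this remark.
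\end{remark}

In Lemmas \ref{loc} to \ref{low} we fix a number $s\in(0,\frac16)$ and a continuous $\pi$-periodic function $V=V(y)$ with
\begin{equation}\label{V}
V(0)=0,\qquad V(y_*)=\frac16.
\end{equation}
The parameter $\lambda>0$ is small, and the symbols $O$ and $o$ refer to $\lambda\to0^+$. They may depend on $s$ and $V$, but not on the points or curves considered. Set
\[
\eta:=\frac43(\lambda s)^{1/3},\qquad\beta:=\lambda\Big(\frac16-s\Big),\qquad\delta:=\lambda^{1/30},\qquad W:=W_\eta.
\]
Then
\begin{equation}\label{bal}
\eta K(\log\eta)-\Gamma\beta^{1/3}=\lambda^{1/3}D(\log\lambda,s).
\end{equation}
Define continuous functions $\phi$ and $N$ on $\T^2$ by
\[
\Phi(x,\phi(x))=\lambda(s-V(y)),\qquad N(x):=\sin^2y+\phi(x).
\]
We have $\phi=O(\lambda^{1/5})$, and
\begin{equation}\label{sub}
H(x,p)+\lambda V(y)\leqslant\lambda s\quad\Longleftrightarrow\quad|P+p|\leqslant\sqrt{4+N(x)}.
\end{equation}
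We lift all functions to $\R^2$. The closed squares $x_*+[-\delta,\delta]^2+\pi(n,q)$, with $(n,q)\in\Z^2$, are called \emph{boxes}.

\begin{lemma}\label{loc}\
\begin{itemize}
\item[(1)] There are numbers $\varepsilon_\lambda\to0$ such that $|N-W|\leqslant\varepsilon_\lambda\eta^2/W$ outside the interiors of the boxes. Moreover, $N>0$ everywhere.
\item[(2)] If $|y-y_*|\leqslant\delta$, then $\phi(0,y)\leqslant\phi(\theta,y)<0$ for all $\theta$.
\item[(3)] Uniformly over all continuous functions $\vartheta$ with $|\vartheta(y)|\leqslant3|y-y_*|$,
\[
\int_{y_*-\delta}^{y_*+\delta}\phi(\vartheta(y),y)\,dy=-\sqrt3\,\Gamma\beta^{1/3}+o(\eta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $Q:=N^2+N\sin^2y+\sin^4y\geqslant\frac34\sin^4y$. Then $N^3-\sin^6y=Q\phi$, and the equation for $\phi$ reads
\begin{equation}\label{phi}
\phi^5+mQ\phi=\lambda(s-V(y)).
\end{equation}

(1) Suppose first that $|\sin y|\leqslant\delta$. Then $V=o(1)$, $m=\frac{27}{64}+o(1)$ and $\phi>0$. Since $Q\geqslant\phi^2$, we have $\phi^5=o(1)\,Q\phi$. Thus \eqref{phi} gives $N^3-\sin^6y=\eta^3(1+o(1))$. As $W\geqslant\eta$,
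\[
|N-W|\leqslant\frac{|N^3-W^3|}{W^2}=\frac{o(\eta^2)}W.
\]

Suppose next that $|\sin y|\geqslant\delta$ and that $x$ is not interior to a box. The only zeros of $m$ are the centers of the boxes, and near $x_*$ the function $m$ is comparable to $(y-y_*)^6+\theta^8$. Hence $m\sin^2y\geqslant C^{-1}\delta^8$. Since $\eta=o(\delta^2)$, the function $W$ is comparable to $\sin^2y$ here, and $\eta/W=o(1)$. By \eqref{phi},
\[
|\phi|\leqslant\frac{C\lambda}{m\sin^4y}\leqslant\frac{C'\lambda^{11/15}}W=\frac{o(\eta^2)}W.
\]
Also $0\leqslant W-\sin^2y\leqslant\eta^3/W^2=o(\eta^2)/W$. This proves the estimate. It implies $N\geqslant(1-\varepsilon_\lambda)W>0$ outside the boxes. In the boxes, $N=\frac34+o(1)$.

(2) The right side of \eqref{phi} is negative here, so $\phi<0$. Since $m(\theta,y)\geqslant m(0,y)$, we have $\Phi((\theta,y),g)\leqslant\Phi((0,y),g)$ for $g<0$. The assertion follows because $\Phi$ is increasing in $g$.

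(3) Along the graph of $\vartheta$ we have $m=(y-y_*)^6(1+o(1))$ and $Q=\frac{27}{16}+o(1)$. Write $y=y_*+\beta^{2/15}z$ and $\phi(\vartheta(y),y)=-\beta^{1/5}\psi_\lambda(z)$. Then $\psi_\lambda>0$, and \eqref{phi} becomes
\[
\psi_\lambda^5+\big(\tfrac{27}{16}+o(1)\big)z^6\psi_\lambda=1+o(1),
\]
uniformly for $|z|\leqslant\delta\beta^{-2/15}$. Note that $\delta\beta^{-2/15}\to+\infty$. It follows that $\psi_\lambda\to\psi$ locally uniformly and $\psi_\lambda\leqslant2\min\{1,z^{-6}\}$, both uniformly in $\vartheta$. Since $\frac15+\frac2{15}=\frac13$, dominated convergence gives (3).
\end{proof}

For a Lipschitz curve $\gamma=(\theta,y)$ in $\R^2$, defined on a compact interval, set
\[
\A(\gamma):=\int\Big(\sqrt{4+N(\gamma)}\,|\dot\gamma|-2\dot\theta-|\sin y|\,\dot y\Big).
\]
We call $\gamma$ \emph{closed} if its projection to $\T^2$ is closed. In that case the integral of $2\dot\theta+|\sin y|\dot y=(P+Du_0)\cdot\dot\gamma$ equals that of $P\cdot\dot\gamma$. By \eqref{sub} and Proposition \ref{loops},
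\begin{equation}\label{test}
c(H+\lambda V)\leqslant\lambda s\quad\Longleftrightarrow\quad\A(\gamma)\geqslant0\ \text{ for every closed curve }\gamma.
\end{equation}
Let $J:=\tau^{-1}([t_0-\pi,t_0+\pi])$, a compact interval containing $0$. If $a\in J$ and $t=\log\eta+\frac{n\pi}2$ satisfies $|t-t_0|\leqslant\frac\pi2$, then $n=O(|\log\eta|)$, and \eqref{Ias} gives
\begin{equation}\label{cost}
n\pi\big(\sqrt{4-\eta a}-2\big)+I_\eta(a)=\eta\Big(F(a)-\frac{at}2\Big)+o(\eta).
\end{equation}

\begin{lemma}\label{up}
There is a closed curve $\gamma$ with $\A(\gamma)\leqslant\eta K(\log\eta)-\Gamma\beta^{1/3}+o(\eta)$.
\end{lemma}

\begin{proof}
Choose $n$ such that $t:=\log\eta+\frac{n\pi}2$ satisfies $k(t)=K(\log\eta)$ and $|t-t_0|\leqslant\frac\pi2$. By \eqref{Tas}, uniformly for $a\in J$,
\[
\sqrt{4-\eta a}\;T_\eta(a)-n\pi=2(\tau(a)-t)+o(1).
\]
The left side therefore has opposite signs at the endpoints of $J$, and vanishes at some $a\in J$. Put $E:=\eta a$ and
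\[
\vartheta(y):=\int_{y_*}^y\frac{\sqrt{4-E}}{\sqrt{W(r)+E}}\,dr.
\]
Then $\vartheta(y+\pi)=\vartheta(y)+n\pi$. So the curve $\gamma(y):=(\vartheta(y),y)$, for $|y-y_*|\leqslant\frac\pi2$, is closed and passes through $x_*$.

Its speed is $|\gamma'|=\sqrt{4+W}/\sqrt{W+E}$. Using $\sqrt{4+N}\sqrt{4+W}\leqslant4+W+\frac12(N-W)$ and $4+W=(4-E)+(W+E)$, we get
\[
\sqrt{4+N}\,|\gamma'|\leqslant\sqrt{4-E}\,\vartheta'+\sqrt{W+E}+\frac{N-W}{2\sqrt{W+E}}.
\]
Hence
\[
\A(\gamma)\leqslant n\pi\big(\sqrt{4-E}-2\big)+I_\eta(a)+\int_{y_*-\pi/2}^{y_*+\pi/2}\frac{N(\gamma(y))-W(y)}{2\sqrt{W(y)+E}}\,dy.
\]
By \eqref{cost}, the sum of the first two terms is at most $\eta k(t)+o(\eta)$. By Lemma \ref{loc} (1) and \eqref{W32}, the part of the integral over $|y-y_*|\geqslant\delta$ is $o(\eta)$. For $|y-y_*|\leqslant\delta$ we have
\[
N-W=\phi+O(\eta^3),\qquad2\sqrt{W+E}=\sqrt3+o(1),\qquad|\vartheta'|\leqslant3.
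\]
By Lemma \ref{loc} (3), the remaining part of the integral is $-\Gamma\beta^{1/3}+o(\eta)$.
\end{proof}

\begin{lemma}\label{low}
Let $\epsilon>0$. For all sufficiently small $\lambda$ with $D(\log\lambda,s)\geqslant\epsilon$, every closed curve $\gamma$ satisfies $\A(\gamma)\geqslant0$.
\end{lemma}

\begin{proof}
We begin with an inequality for an arbitrary Lipschitz curve $\gamma$ from $(\theta_0,y_0)$ to $(\theta_1,y_1)$. Let $w=w(y)$ be bounded and piecewise continuous, and let $E\leqslant4$. Assume that $w+E\geqslant0$, and that $N\geqslant w$ along $\gamma$. By the Cauchy-Schwarz inequality, $\sqrt{4+N}\,|\dot\gamma|\geqslant\sqrt{4-E}\,\dot\theta+\sqrt{w+E}\,\dot y$. Therefore
\begin{equation}\label{cal}
\A(\gamma)\geqslant\big(\sqrt{4-E}-2\big)(\theta_1-\theta_0)+\int_{y_0}^{y_1}\Big(\sqrt{w+E}-|\sin y|\Big)dy.
\end{equation}
The choice $w=0$, $E=0$ is always allowed. If $\gamma$ avoids the interiors of the boxes, then Lemma \ref{loc} (1) also allows
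\[
w=W^-:=W-\varepsilon_\lambda\eta^2/W,\qquad E=\eta a,\quad a\in J.
\]
By \eqref{W32}, uniformly for $a\in J$,
\begin{equation}\label{Iminus}
\int_0^\pi\Big(\sqrt{W^-+\eta a}-|\sin y|\Big)dy=I_\eta(a)+o(\eta).
\end{equation}
The integrand in \eqref{Iminus} is $O(\eta)$ for $|y-y_*|\leqslant\delta$.

\medskip
\noindent{\bf Step 1: decomposition of a closed curve.}
Let $\gamma:[0,1]\to\R^2$ be closed, and extend it to $\R$ by $\gamma(r+1)=\gamma(r)+\pi(n_0,q_0)$. If $q_0\leqslant0$, then \eqref{cal} with $w=0$, $E=0$ gives $\A(\gamma)\geqslant-2q_0\geqslant0$. If $q_0\geqslant1$ and $\gamma$ meets no box, then \eqref{cal} and \eqref{Iminus} with $a=0$ give $\A(\gamma)\geqslant q_0(\eta F_0+o(\eta))>0$.

Assume now that $q_0\geqslant1$ and that $\gamma$ meets a box. Consider the maximal open time intervals during which the extended curve lies outside all boxes. We call the arc over the closure of such an interval a \emph{transit} if its endpoints belong to different boxes. Since $\gamma$ is Lipschitz, there are finitely many transits per period. There is at least one, because $q_0\neq0$. The arc between two consecutive transits begins and ends in the same box, and we call it a \emph{stay}. After a shift of the parameter, one period of $\gamma$ consists of equally many transits and stays.

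\medskip
\noindent{\bf Step 2: each stay has action at least $-\Gamma\beta^{1/3}+o(\eta)$.}
By periodicity we may assume that the stay begins and ends in the box centered at $x_*$. Let $w(y):=N(0,y)$ for $|y-y_*|\leqslant\delta$, and $w(y):=0$ otherwise. By Lemma \ref{loc} (1) and (2), $N\geqslant w\geqslant0$ on all of $\R^2$, and $\sqrt w\leqslant|\sin y|$. By \eqref{cal} with $E=0$, the action of the stay is at least
\[
\int_{y_*-\delta}^{y_*+\delta}\big(\sqrt w-|\sin y|\big)dy
=\int_{y_*-\delta}^{y_*+\delta}\frac{\phi(0,y)}{\sqrt3+o(1)}\,dy=-\Gamma\beta^{1/3}+o(\eta).
\]
The last equality is Lemma \ref{loc} (3) with $\vartheta=0$.

\medskip
\noindent{\bf Step 3: each transit has action at least $\eta K(\log\eta)+o(\eta)$.}
Let $\zeta$ be a transit from the box centered at $x_*$ to the box centered at $x_*+\pi(n,q)$, where $(n,q)\neq(0,0)$.

Suppose that $q\leqslant0$. The ordinates of the endpoints then satisfy $y_1\leqslant y_0+2\delta$, so
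\[
\A(\zeta)\geqslant\int\big(\sqrt{4+N(\zeta)}-2\big)|\dot\zeta|-2\delta.
\]
The integrand is nonnegative. Moreover, $\zeta$ crosses the annulus $\frac18\leqslant|x-x_*|\leqslant\frac14$, on which $N\geqslant\frac14$. So $\A(\zeta)$ is bounded below by a positive constant independent of $\lambda$, which suffices.

Suppose that $q\geqslant1$. The endpoints of $\zeta$ are within $O(\delta)$ of the two centers. Thus \eqref{cal} and \eqref{Iminus} give, for every $a\in J$,
\begin{equation}\label{tr}
\A(\zeta)\geqslant n\pi\big(\sqrt{4-\eta a}-2\big)+q\big(I_\eta(a)+o(\eta)\big)+O(\delta\eta),
\end{equation}
where the error terms do not depend on $n$ or $q$. If $q\geqslant2$, we take $a=0$ and obtain $\A(\zeta)\geqslant2\eta F_0+o(\eta)$. This suffices by Lemma \ref{prof} (2).

It remains to treat $q=1$. Choose consecutive integers $n_-$ and $n_+=n_-+1$ such that the numbers $t_\pm:=\log\eta+\frac{n_\pm\pi}2$ satisfy $t_-\leqslant t_0<t_+$. Put $a_\pm:=\tau^{-1}(t_\pm)\in J$, so that $a_+<0\leqslant a_-$. If $n\geqslant n_+$, take $a=a_+$ in \eqref{tr}. The coefficient of $n$ is positive, so we may replace $n$ by $n_+$. If $n\leqslant n_-$, take $a=a_-$. The coefficient of $n$ is nonpositive, so we may replace $n$ by $n_-$. In both cases \eqref{cost} and Lemma \ref{prof} (1) give
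\[
\A(\zeta)\geqslant\eta\min\{k(t_-),k(t_+)\}+o(\eta)\geqslant\eta K(\log\eta)+o(\eta).
\]

By Steps 2 and 3 and \eqref{bal}, a transit and the following stay have total action at least $\lambda^{1/3}(\epsilon+o(1))$. The error is independent of $\gamma$, so this quantity is positive for small $\lambda$. Summing over one period proves the lemma.
\end{proof}

\begin{lemma}\label{crit}
For every continuous $\pi$-periodic function $V=V(y)$ satisfying \eqref{V},
\[
\lim_{\lambda\to0^+}\Big(\frac{c(H+\lambda V)}\lambda-\sigma(\log\lambda)\Big)=0.
\]
\end{lemma}

\begin{proof}
By compactness, it is enough to consider sequences $\lambda_j\to0^+$ such that $\log\lambda_j$ converges to some $t$ modulo $\frac{3\pi}2$. Along such a sequence, $\sigma(\log\lambda_j)\to\sigma(t)$, and $D(\log\lambda_j,s)\to D(t,s)$ for each $s\in(0,\frac16)$.

If $\sigma(t)<s<\frac16$, then $D(t,s)>0$. Lemma \ref{low} and \eqref{test} give $c(H+\lambda_jV)\leqslant\lambda_js$ for large $j$. If $0<s<\sigma(t)$, then $D(t,s)<0$. By Lemma \ref{up} and \eqref{bal}, for large $j$ there is a closed curve of negative action, and so $c(H+\lambda_jV)>\lambda_js$. Letting $s$ tend to $\sigma(t)$ from both sides, we get $c(H+\lambda_jV)/\lambda_j\to\sigma(t)$.
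\end{proof}

Since $u_0(0)=0$ and $u_0(y_*)=\frac32-\frac43=\frac16$, Lemma \ref{crit} applies to $V=u_0$. Together with Lemma \ref{red} and Lemma \ref{prof} (4), it proves Theorem \ref{th1}.

\subsection{Proof of Theorem \ref{th2}}

The function $V=\frac29\sin^2y$ satisfies \eqref{V}, so the expansion follows from Lemma \ref{crit}. Since $c(H)=0$ and $\sigma$ is periodic and nonconstant, the right difference quotients at $0$ have no limit. Adding a trigonometric polynomial in $x$ preserves (H1)-(H3). \qed

\subsection{Proof of Theorem \ref{th3}}

We place two copies of the previous example in one equation, with different effective discounts. Write the points of $\T^d$ as $X=(x,z,x')\in\T^2\times\T\times\T^{d-3}$, and the momenta as $(p,r,p')$. Define
\begin{equation}\label{Hhat}
\widehat H(X,p,r,p'):=(1+\sin^2z)\,\Phi\big(x,\,G(x,p)+r^2+|p'|^2-\sin^22z\big).
\end{equation}
The nonempty sublevel sets of $\widehat H$ in the momentum are balls, and $\widehat H$ satisfies (H1)-(H3). The function $u_0(x)+\sin^2z$ solves $\widehat H=0$, so $c(\widehat H)=0$.

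\begin{lemma}\label{layers}
Let $u_\lambda$ be as in Theorem \ref{th1}. For all $\lambda>0$, $x\in\T^2$ and $x'\in\T^{d-3}$,
\[
\widehat u_\lambda(x,0,x')=u_\lambda(x),\qquad\widehat u_\lambda\big(x,\tfrac\pi2,x'\big)=u_{\lambda/2}(x).
\]
\end{lemma}

\begin{proof}
Let $v_\pm:=u_\lambda(x)\pm\sin^2z$ and $w_\pm:=u_{\lambda/2}(x)\pm\cos^2z$. Suppose that a test function touches one of these four functions at $X$, from above or below, with gradient $(p,r,p')$. Then $r^2=\sin^22z$ and $p'=0$, so
\[
\widehat H(X,p,r,p')=(1+\sin^2z)H(x,p).
\]
Moreover, $p$ is the gradient of a test function touching $u_\lambda$, respectively $u_{\lambda/2}$, from the same side. We have
\begin{align*}
\lambda v_\pm-(1+\sin^2z)\,\lambda u_\lambda&=\lambda\sin^2z\,(\pm1-u_\lambda),\\
\lambda w_\pm-(1+\sin^2z)\,\tfrac\lambda2u_{\lambda/2}&=\lambda\cos^2z\,\big(\pm1+\tfrac12u_{\lambda/2}\big).
\end{align*}
By Lemma \ref{red}, the right sides are nonnegative for the sign $+$ and nonpositive for the sign $-$. Hence $v_+$ and $w_+$ are viscosity supersolutions of $\lambda u+\widehat H(X,Du)=0$, while $v_-$ and $w_-$ are subsolutions. By comparison,
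\[
v_-\leqslant\widehat u_\lambda\leqslant v_+,\qquad w_-\leqslant\widehat u_\lambda\leqslant w_+.
\]
It remains to take $z=0$ in the first pair of inequalities and $z=\frac\pi2$ in the second.
\end{proof}

By Lemma \ref{layers} and Theorem \ref{th1},
\[
\widehat u_\lambda\big(x,\tfrac\pi2,x'\big)-\widehat u_\lambda(x,0,x')=\sigma(\log\lambda)-\sigma(\log\lambda-\log2)+o(1).
\]
The function $t\mapsto\sigma(t)-\sigma(t-\log2)$ is continuous and periodic, with mean zero. It does not vanish identically, because $0<\log2<\frac{3\pi}2$. So it has no limit as $t\to-\infty$. The left side is unchanged when a constant is subtracted from $\widehat u_\lambda$, and Theorem \ref{th3} follows. \qed

\section{Appendix}

In this section $H$ is any continuous Hamiltonian on $\T^d\times\R^d$ satisfying (H1).

\medskip
\noindent$\bullet$ {\bf Viscosity solutions}. The following facts are classical; see \cite{LPV,T}.

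\begin{proposition}\label{std}\
\begin{itemize}
\item[(1)] (Comparison). For $\lambda>0$, the equation $\lambda u+H(x,Du)=0$ has a unique continuous viscosity solution. It lies above every continuous subsolution and below every continuous supersolution.
\item[(2)] (Lipschitz bound). A continuous viscosity subsolution of $H(x,Du)=a$ is Lipschitz, with a constant depending only on $H$ and $a$. It satisfies $H(x,Du)\leqslant a$ almost everywhere.
\item[(3)] (Stability). If $\lambda_j\to0^+$ and the solutions $u_{\lambda_j}$ of \eqref{E} converge uniformly, then their limit solves \eqref{S}.
\item[(4)] (Critical value). For $f_1,f_2\in C(\T^d,\R)$ and $b\in\R$,
\[
c(H+f_1+b)=c(H+f_1)+b,\qquad|c(H+f_1)-c(H+f_2)|\leqslant\|f_1-f_2\|_\infty.
\]
\end{itemize}
\end{proposition}

\medskip
\noindent$\bullet$ {\bf Critical value and closed curves}. The next statement is a special case of the metric description of the critical value in \cite{FS}. We include its short proof.

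\begin{proposition}\label{loops}
Let $a\in\R$ and $P\in\R^d$, and let $\nu:\T^d\to(0,+\infty)$ be continuous. Assume that $H(x,p)\leqslant a$ if and only if $|P+p|\leqslant\nu(x)$. Then $c(H)\leqslant a$ if and only if
\[
\mathcal L(\gamma):=\int\big(\nu(\gamma)|\dot\gamma|-P\cdot\dot\gamma\big)\geqslant0
\]
for every closed Lipschitz curve $\gamma$ in $\T^d$.
\end{proposition}

\begin{proof}
If $v$ is Lipschitz and $|P+Dv|\leqslant\nu$ almost everywhere, then its mollifications satisfy
\begin{equation}\label{moll}
|P+Dv_\epsilon|\leqslant\nu+o(1)\quad\text{uniformly as }\epsilon\to0.
\end{equation}
If $c(H)\leqslant a$, this applies to a solution $v$ of \eqref{S}. Integrating $(P+Dv_\epsilon)\cdot\dot\gamma$ along a closed curve $\gamma$ and letting $\epsilon\to0$, we get $\mathcal L(\gamma)\geqslant0$.

Conversely, assume that $\mathcal L\geqslant0$ on closed curves. Let $v(x)$ be the infimum of $\mathcal L$ over Lipschitz curves in $\T^d$ from $0$ to $x$. Closing each such curve by a segment shows that $v$ is finite. For every segment $\gamma$ from $x$ to $x'$ we have $v(x')-v(x)\leqslant\mathcal L(\gamma)$. Hence $v$ is Lipschitz, and $|P+Dv|\leqslant\nu$ wherever $v$ is differentiable. By \eqref{moll} and the continuity of $H$, we have $H(x,Dv_\epsilon)\leqslant a+o(1)$ uniformly. Let $u$ solve \eqref{S}. At a minimum point of $u-v_\epsilon$ we have $c(H)\leqslant H(x,Dv_\epsilon)$. Letting $\epsilon\to0$ gives $c(H)\leqslant a$.
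\end{proof}

\end{document}
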